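\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\e}{\mathrm e}
\newcommand{\g}{\mathrm g}
\newcommand{\T}{\mathrm T}
\newcommand{\D}{\mathrm D}
\newcommand{\rmH}{\mathrm H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

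\title[Hilbert functions and homological torsions]{The Hilbert functions and\\ the homological torsions of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification:} 13D40, 13H15, 13H10.}
\maketitle

\section{Introduction}

This paper aims to determine how closely the gap between the second Hilbert coefficient of a parameter ideal and the second homological torsion controls the whole Hilbert function. We give best possible estimates, which reduce to a criterion of Goto and Ozeki \cite[Theorem 1.4]{GO} when the gap is zero.

We begin with the notation. Let $(A,\m)$ be a complete Noetherian local ring of dimension $d$ with infinite residue field, let $Q$ be a parameter ideal of $A$, and let $M$ be a finitely generated $A$-module of dimension $s$. The Hilbert coefficients of $M$ are the integers $\e_Q^i(M)$ such that
$$\ell_A(M/Q^{n+1}M)=\sum_{i=0}^s(-1)^i\e_Q^i(M)\binom{n+s-i}{s-i}\qquad(n\gg0).$$
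We write $M_j$ for the Matlis dual of $\rmH_\m^j(M)$. It is finitely generated, and $\dim_AM_j\le j$. By local duality, $\dim_AM_j=j$ exactly when $M$ has an associated prime $\p$ of dimension $j$, that is, with $\dim A/\p=j$.

\begin{defn}[\cite{V1,V2}]
The homological degree $\hdeg_Q(M)$ is $\ell_A(M)$ if $s\le0$, and for $s>0$ it is given recursively by
$$\hdeg_Q(M)=\e_Q^0(M)+\sum_{j=0}^{s-1}\binom{s-1}{j}\hdeg_Q(M_j).$$
\end{defn}

From now on suppose that $\dim_AM=d\ge2$.

\begin{defn}[cf.\ \cite{GO}]
The homological torsions of $M$ are
$$\T_Q^i(M)=\sum_{j=1}^{d-i}\binom{d-i-1}{j-1}\hdeg_Q(M_j)\qquad(1\le i\le d-1).$$
We also put $\T_Q^d(M)=\ell_A(\rmH_\m^0(M))$, so that $\hdeg_Q(M)=\e_Q^0(M)+\sum_{i=1}^d\T_Q^i(M)$.
\end{defn}

Let $d\ge3$. Denote by $\g_s(Q;M)=\ell_A(M/QM)-\e_Q^0(M)+\e_Q^1(M)$ the sectional genus, and set
$$\tau(M)=\T_Q^1(M)-\T_Q^2(M)=\sum_{j=2}^{d-1}\binom{d-3}{j-2}\hdeg_Q(M_j).$$
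Following the study of $\e_Q^1(M)$ in \cite{Gh,GO2} and of generalized Cohen--Macaulay rings in \cite{GO3}, Goto and Ozeki \cite{GO} proved that $\e_Q^2(M)\le\T_Q^2(M)$. For unmixed $M$, that is, when all associated primes have dimension $d$, they also proved that $\e_Q^2(M)\ge-\tau(M)$, and that $\e_Q^2(M)=\T_Q^2(M)$ if and only if
\begin{equation}\label{genus}
\g_s(Q;M)=\hdeg_Q(M)-\e_Q^0(M)-\T_Q^1(M).
\end{equation}
More is known for rings of depth at least $d-1$. There McCune \cite{Mc} characterized the vanishing of $\e_Q^2(A)$, Saikia and Saloni \cite{SS} proved that $\e_Q^3(A)\le0$, and D'Cruz, Mandal, and Priya \cite{DMP} bounded the second coefficient of an $\m$-primary ideal by means of sectional genera. See also \cite{LT} for estimates in terms of $\e_Q^1(A)$.

Three questions remain. What is the best lower bound for $\e_Q^2(M)$ in terms of $\tau(M)$? What can be said when $\e_Q^2(M)<\T_Q^2(M)$? What is true without unmixedness? Our first result settles the first question. It shows in particular that an unmixed module never attains the bound $-\tau(M)$ unless $\tau(M)=0$.

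\begin{thm}\label{A}
Let $d\ge3$ and $\tau=\tau(M)$, and let $q\ge0$ be the least integer with $\binom{q+1}{2}\ge\tau$.
\begin{itemize}
\item[(1)] One always has $\e_Q^2(M)\ge-\binom{\tau}{2}$.
\item[(2)] If $M$ has no associated prime of dimension $d-1$, then
$$\e_Q^2(M)\ge-\tau+\max\{q,-\e_Q^1(M)\}.$$
\end{itemize}
For all $d\ge3$ and $\tau\ge0$, the value $-\binom\tau2$ is attained, and the value $-\tau+q$ is attained by an unmixed module.
\end{thm}

For the second question we set
\begin{align*}
\delta(M)&=\T_Q^2(M)-\e_Q^2(M),\\
\Phi_M(n)&=\e_Q^0(M)\binom{n+d}{d}-\e_Q^1(M)\binom{n+d-1}{d-1}+\sum_{i=2}^d\T_Q^i(M)\binom{n+d-i}{d-i},\\
\eps_M(n)&=\Phi_M(n)-\ell_A(M/Q^{n+1}M).
\end{align*}
Then $\eps_M(0)$ is the right side of \eqref{genus} minus the left side, and the criterion of \cite{GO} says that $\delta(M)=0$ if and only if $\eps_M(0)=0$. The principal result of this paper gives the optimal comparison of $\delta(M)$ and $\eps_M(n)$, for every value of $\delta(M)$ and every $n$.

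\begin{thm}\label{B}
Let $d\ge3$ and $\delta=\delta(M)$. Suppose that $M$ has no associated prime of dimension $0$ or $d-2$; for instance, $M$ may be unmixed. Then
$$\sum_{k=0}^{\min\{n,\delta-1\}}\binom{n-k+d-2}{d-2}\ \le\ \eps_M(n)\ \le\ \delta\binom{n+d-1}{d-2}$$
for all $n\ge0$. In particular,
$$\min\{1,\delta\}\le\hdeg_Q(M)-\e_Q^0(M)-\T_Q^1(M)-\g_s(Q;M)\le(d-1)\delta.$$
For all $d\ge3$ and $\delta\ge0$, each of the two bounds is attained, for all $n$ at once, by an unmixed generalized Cohen--Macaulay module.
\end{thm}

Neither of the two excluded dimensions can be allowed (Example \ref{mixed}). Their effect can be estimated, however, and this answers the third question. Put $w(M)=\e_Q^0(M_{d-2})$ if $M$ has an associated prime of dimension $d-2$, and $w(M)=0$ otherwise. Put also
$$\sigma(M)=\T_Q^3(M)+\e_Q^3(M)+\binom{\delta(M)}{2}.$$

\begin{thm}\label{C}
Let $M$ be any finitely generated $A$-module of dimension $d\ge3$.
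\begin{itemize}
\item[(1)] The lower bound of Theorem \ref{B} holds, and $\sigma(M)\ge0$.
\item[(2)] For all $n\ge0$,
\begin{align*}
\eps_M(n)\le{}&\delta(M)\binom{n+d-1}{d-2}+\ell_A(Q^{n+1}M\cap\rmH_\m^0(M))\\
&+\min\left\{w(M)\binom{n+d-2}{d-2},\ \sigma(M)\binom{n+d-2}{d-3}\right\}.
\end{align*}
\item[(3)] Equality \eqref{genus} holds if and only if
$$\e_Q^2(M)=\T_Q^2(M),\qquad\e_Q^3(M)=-\T_Q^3(M),\qquad QM\cap\rmH_\m^0(M)=(0).$$
The middle condition may be omitted if $w(M)=0$.
\end{itemize}
\end{thm}

For comparison, the criterion for \eqref{genus} given for arbitrary modules in \cite[Theorem 1.3]{GO1} prescribes all of $\e_Q^2(M),\dots,\e_Q^d(M)$ as well as $\ell_A(M/QM)$. We do not claim that the last term in (2) is optimal in every case.

Our proofs use Vasconcelos's estimates for hyperplane sections, as do those of \cite{GO}. The difference is that we run the induction on the saturated powers $\Gamma_n(M)\supseteq Q^nM$ and start it in degree $-1$. The use of saturations and hyperplane sections goes back to Mumford; see \cite{RTV} for local rings, and \cite{GO3,SS} for the cohomology of Rees algebras of parameter ideals.

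Section 2 prepares the induction. In Section 3 we treat dimension two and prove Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section 4, where we also deduce sharp bounds for $\e_Q^3(M)$. Sections 3 and 4 end with the extremal examples.

Below we drop the subscripts $Q$ and $A$. We put $R=A[Qt]$, and $Q^n=A$ for $n\le0$. If $a\in Q\setminus\m Q$, then quotients of $M/aM$ are regarded as modules over $A/(a)$, with the parameter ideal $Q/(a)$.

\section{Preliminaries}

This section records how our invariants change in the course of the induction. For $k\ge0$ and $n\in\Z$ let $B_k(n)=(n+1)\cdots(n+k)/k!$. Then $B_k(n)\ge0$ for $n\ge-1$, and
\begin{equation}\label{binom}
B_{k+1}(n)-B_{k+1}(n-1)=B_k(n),\qquad\sum_{j=0}^kB_j(n)=B_k(n+1).
\end{equation}
We regard $\Phi_M$ as a polynomial, defined for all $n\in\Z$. Write $h_j(M)=\hdeg(M_j)$ and $\delta_i(M)=\T^i(M)-(-1)^i\e^i(M)$. Thus $\delta(M)=\delta_2(M)$ and
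\begin{equation}\label{poly}
\eps_M(n)=\sum_{i=2}^d\delta_i(M)B_{d-i}(n)\qquad(n\gg0).
\end{equation}
Replacing $M$ by $M'=M/\rmH_\m^0(M)$ does not change $M_j$ for $j\ge1$, $\e^i$ for $i<d$, or any $\delta_i$. Moreover,
\begin{equation}\label{H0}
\begin{split}
\Phi_M&=\Phi_{M'}+\ell(\rmH_\m^0(M)),\\
\eps_M(n)&=\eps_{M'}(n)+\ell(Q^{n+1}M\cap\rmH_\m^0(M)).
\end{split}
\end{equation}

We need the following facts, due to Vasconcelos \cite{V1,V2}.

\begin{lem}[{see \cite[Lemmas 2.4 and 2.6]{GO2}}]\label{vas}
Let all modules be finitely generated.
\begin{itemize}
\item[(1)] Let $0\to X\to Y\to Z\to0$ be exact. If $\ell(Z)<\infty$, then $\hdeg Y\le\hdeg X+\ell(Z)$. If $\ell(X)<\infty$, then $\hdeg Y=\ell(X)+\hdeg Z$.
\item[(2)] Given finitely many modules $X$, there is $a\in Q\setminus\m Q$ such that, for each of them, $a$ is superficial for $X$ with respect to $Q$ and $\hdeg(X/aX)\le\hdeg X$.
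\end{itemize}
\end{lem}

\begin{setting}\label{set}
Let $d\ge2$ and $\depth M>0$. Choose $a$ as in Lemma \ref{vas} (2) for $M,M_1,\dots,M_{d-1}$, and put
$$\overline M=M/aM,\qquad L=\overline M/\rmH_\m^0(\overline M),\qquad\gamma=\ell(\rmH_\m^0(\overline M)).$$
If $d\ge3$, put $\Lambda_i=\T^i(M)-\T^i(\overline M)$ for $1\le i\le d-1$.
\end{setting}

In this setting $a$ is $M$-regular and $Q^{n+1}M:_Ma=Q^nM$ for $n\gg0$. Hence $\e^i(\overline M)=\e^i(M)$ for $i\le d-1$. The local cohomology sequence gives exact sequences
\begin{equation}\label{dual}
0\to M_{j+1}/aM_{j+1}\to\overline M_j\to(0:_{M_j}a)\to0\qquad(0\le j\le d-2),
\end{equation}
whose last terms have finite length. In particular $\gamma=\ell(M_1/aM_1)\le h_1(M)$.

\begin{lem}\label{section}
In Setting \ref{set}, let $d\ge3$.
\begin{itemize}
\item[(1)] $\Lambda_1\ge\Lambda_2\ge\dots\ge\Lambda_{d-1}\ge0$. The last two of these are
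$$\Lambda_{d-2}=h_1(M)+h_2(M)-h_1(L),\qquad\Lambda_{d-1}=h_1(M)-\gamma.$$
\item[(2)] $\delta_i(M)=\delta_i(L)+\Lambda_i$ for $2\le i\le d-1$, and
$$\Phi_M(n)-\Phi_M(n-1)=\Phi_L(n)+\gamma+\sum_{i=2}^{d-1}\Lambda_iB_{d-1-i}(n).$$
\item[(3)] If $\dim M_{d-1}<d-1$, then $\dim L_{d-2}<d-2$. If $d\ge4$, then $w(L)=w(M)$.
\end{itemize}
\end{lem}

\begin{proof}
For $1\le j\le d-2$ let $\lambda_j=h_j(M)+h_{j+1}(M)-h_j(L)$. By \eqref{dual} and Lemma \ref{vas} we have $\lambda_j\ge h_j(M)-\ell(0:_{M_j}a)\ge0$. Pascal's rule gives
$$\Lambda_i=\sum_{j=1}^{d-1-i}\binom{d-i-2}{j-1}\lambda_j\qquad(1\le i\le d-2),$$
so $\Lambda_1\ge\dots\ge\Lambda_{d-2}=\lambda_1$. By definition $\Lambda_{d-1}=h_1(M)-\gamma\ge0$. Since $M_1/aM_1$ has finite length, $\ell(0:_{M_1}a)\le\ell(M_1/aM_1)=\gamma$, and hence $\lambda_1\ge\Lambda_{d-1}$. This proves (1). Assertion (2) follows from the definitions, \eqref{binom}, and \eqref{H0}. Assertion (3) follows from \eqref{dual}, since a superficial element lowers a positive dimension by one and preserves the multiplicity of a module of dimension at least two.
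\end{proof}

\begin{lem}\label{curve}
Let $d\ge3$ and $\depth M>0$. Let $V$ be the largest submodule of $M$ with $\dim V\le1$. Put $N=M/V$ and $v=\e^0(V)$, where $v=0$ if $V=(0)$.
\begin{itemize}
\item[(1)] $\depth N>0$, $N_1=\rmH_\m^0(M_1)$, $h_1(M)=\ell(N_1)+v$, and $N_j\cong M_j$ for $j\ge2$.
\item[(2)] $\e^i(M)=\e^i(N)$ for $i\le d-2$, and $(-1)^{d-1}(\e^{d-1}(M)-\e^{d-1}(N))=v$.
\item[(3)] $\delta_i(M)=\delta_i(N)+v$ for $2\le i\le d-2$, $\delta_{d-1}(M)=\delta_{d-1}(N)$, and
$$\Phi_M(n)=\Phi_N(n)+v\{B_{d-2}(n+1)-1\}.$$
\end{itemize}
\end{lem}

\begin{proof}
The module $N$ has no associated prime of dimension at most one, so $\depth N>0$ and $\ell(N_1)<\infty$. We have $N_j\cong M_j$ for $j\ge2$ and an exact sequence $0\to N_1\to M_1\to V_1\to0$. If $V\ne(0)$, then $V$ and $V_1$ are Cohen--Macaulay of dimension one and multiplicity $v$. This gives (1), and hence $\T^i(M)=\T^i(N)+v$ for $1\le i\le d-1$. By the Artin--Rees lemma,
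$$\ell(M/Q^{n+1}M)-\ell(N/Q^{n+1}N)=\ell(V/(V\cap Q^{n+1}M))$$
differs from $v(n+1)$ by a constant for $n\gg0$. This gives (2), and (3) follows.
\end{proof}

We now introduce the saturated powers. Let $\D(M)=\varinjlim\Hom_A(\m^k,M)$ be the ideal transform \cite[Chapter 2]{BS}. The functor $\D$ is left exact, $\D(M)=\D(M/\rmH_\m^0(M))$, and there is a natural exact sequence
$$0\to\rmH_\m^0(M)\to M\to\D(M)\to\rmH_\m^1(M)\to0.$$
For any finitely generated module $M$ of positive depth and any $n\in\Z$, put
$$\Gamma_n(M)=\{x\in\D(M)\mid Q^kx\subseteq Q^{n+k}M\text{ for all }k\gg0\}.$$
This is the module of global sections of the $n$th twist of the sheaf on $\Proj R$ associated to $\bigoplus_{k\ge0}Q^kM$. By Serre's theorems it is finitely generated, and it equals $Q^nM$ for $n\gg0$. Hence
$$c_M(n)=\ell(\Gamma_n(M)/Q^nM)$$
is finite, and is zero for $n\gg0$. For $n\le0$ we have $c_M(n)\le\ell(\rmH_\m^1(M))$.

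For submodules $P,P'$ of a module such that $(P+P')/(P\cap P')$ has finite length, let
$$[P:P']=\ell(P/(P\cap P'))-\ell(P'/(P\cap P')).$$
Then $[P:P'']=[P:P']+[P':P'']$. If $f$ is a homomorphism from the ambient module, with kernel $K$, then
\begin{equation}\label{index}
[P:P']=[P\cap K:P'\cap K]+[f(P):f(P')].
\end{equation}
Indeed, this is clear if $P'\subseteq P$, and in general one compares both modules with $P\cap P'$. For $d\ge2$ and $\depth M>0$ we define
$$\eta_M(n)=\Phi_M(n)-[M:\Gamma_{n+1}(M)]\qquad(n\in\Z),$$
so that
\begin{equation}\label{eta}
\eta_M(n)=\eps_M(n)+c_M(n+1)\ge\eps_M(n)\qquad(n\ge0).
\end{equation}

\begin{lem}\label{sat}
In Setting \ref{set}, let $J_n$ be the image of $\Gamma_n(M)$ under the natural map $\varphi:\D(M)\to\D(\overline M)=\D(L)$. For all $n\in\Z$ we have $Q^nL\subseteq J_n\subseteq\Gamma_n(L)$, the sequence
$$0\to\Gamma_n(M)\xrightarrow{\ a\ }\Gamma_{n+1}(M)\to J_{n+1}\to0$$
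is exact, and
\begin{equation}\label{step0}
[M:\Gamma_{n+1}(M)]-[M:\Gamma_n(M)]=\gamma+[L:J_{n+1}].
\end{equation}
If $d\ge3$, then for all $n\in\Z$
\begin{equation}\label{step}
\eta_M(n)-\eta_M(n-1)=\Phi_L(n)-[L:J_{n+1}]+\sum_{i=2}^{d-1}\Lambda_iB_{d-1-i}(n).
\end{equation}
\end{lem}

\begin{proof}
The inclusions are clear. By left exactness, $a$ is regular on $\D(M)$ and $\ker\varphi=a\D(M)$. Let $y\in\D(M)$ with $ay\in\Gamma_{n+1}(M)$. For $k\gg0$ we have $Q^ky\subseteq M$, and so
$$Q^ky\subseteq Q^{n+k+1}M:_Ma=Q^{n+k}M.$$
Thus $\Gamma_{n+1}(M)\cap\ker\varphi=a\Gamma_n(M)$, which proves exactness. The module $U=M\cap\ker\varphi$ is the kernel of $M\to L$. Therefore
$$[U:a\Gamma_n(M)]=\gamma+[aM:a\Gamma_n(M)]=\gamma+[M:\Gamma_n(M)],$$
and \eqref{index} gives \eqref{step0}. Subtracting \eqref{step0} from the formula in Lemma \ref{section} (2) gives \eqref{step}.
\end{proof}

\section{Optimal lower bounds for the second Hilbert coefficients of parameters}

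In this section we prove Theorem \ref{A}. We use the following standard device. Let $G$ be a graded $R$-module generated by $G_0$, with $\ell(G_0)<\infty$. The submodules generated by the terms of a composition series of $G_0$ form a filtration of $G$ whose factors are graded quotients $P/I$ of $P=(A/\m)[X_1,\dots,X_d]$. We call it a \emph{cyclic filtration}.

All our inductions start from the next result. It refines the inequalities $-\ell(\rmH_\m^1(M))\le\e^2(M)\le0$ of \cite{GO3} and \cite[Proposition 3.1]{GO}.

\begin{prop}\label{two}
Let $d=2$ and $\depth M>0$. Put $r=-\e^1(M)$ and $\delta=\delta(M)=-\e^2(M)$.
\begin{itemize}
\item[(1)] $\eta_M(n)=\delta\ge0$ for all $n\ge-2$.
\item[(2)] If $\rmH_\m^1(M)$ has finite length, then $r+\delta\le h_1(M)$.
\item[(3)] $\eps_M(n)\ge\min\{n+1,\delta\}$ for all $n\ge0$.
\item[(4)] $0\le r\le h_1(M)$ and $\delta\le\binom r2$.
\end{itemize}
\end{prop}

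\begin{proof}
We use Setting \ref{set} and write $Q=(a,b)$. The module $L$ is Cohen--Macaulay of dimension one, so $\Gamma_n(L)=b^nL$ inside $\D(L)=L_b$. Hence $J_n=b^nL$ for $n\ge0$, and the right side of \eqref{step0} is $\gamma+(n+1)\ell(L/bL)$ for $n\ge-1$. It follows that $[M:\Gamma_{n+1}(M)]$ is a polynomial in $n$ for $n\ge-2$. It must be the Hilbert polynomial $\Phi_M(n)-\delta$. Thus $r=\gamma\le h_1(M)$ and $\eta_M(n)=\delta$ for $n\ge-2$. Taking $n=-1$ and $n=-2$, we get
$$c_M(0)=\delta,\qquad c_M(-1)=r+\delta.$$
This proves (1), (2), and the first part of (4).

Let $n\ge0$ and $U=\ker(M\to L)$. By Lemma \ref{sat}, multiplication by $a$ maps $\Gamma_n(M)/Q^nM$ onto $\Gamma_{n+1}(M)/Q^{n+1}M$, with kernel isomorphic to $(U\cap Q^{n+1}M)/aQ^nM$. Since $b$ is $L$-regular,
$$U\cap Q^{n+1}M=U\cap(aQ^nM+b^{n+1}M)=aQ^nM+b^{n+1}U.$$
So $c_M(n+1)\le c_M(n)$, with equality exactly when $b^{n+1}U\subseteq aQ^nM$. This inclusion persists as $n$ grows. Hence $c_M$ decreases strictly until it vanishes, and $c_M(n)\le\max\{\delta-n,0\}$. Now (3) follows from (1) and \eqref{eta}.

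Finally, take a cyclic filtration of $\bigoplus_{n\ge0}Q^nM/Q^{n+1}M$. A factor $P$ contributes exactly $B_2(n)$ to $\ell(M/Q^{n+1}M)$. For a factor $P/I_\alpha$ with $I_\alpha\ne(0)$, let $r_\alpha$ be the degree of the greatest common divisor of $I_\alpha$. The Hilbert function of $P/I_\alpha$ is at least $\min\{j+1,r_\alpha\}$ in degree $j$, with equality for $j\gg0$. Summing over $j$ and $\alpha$ gives $r=\sum r_\alpha$ and $\e^2(M)\ge-\sum\binom{r_\alpha}{2}\ge-\binom r2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first construct a two-dimensional module $Z$ of positive depth, over a quotient of $A$ by $d-2$ minimal generators of $Q$, such that
\begin{equation}\label{Z}
h_1(Z)\le\tau,\qquad\e^2(Z)\le\e^2(M),\qquad\e^1(Z)+\e^2(Z)\le\e^1(M)+\e^2(M),
\end{equation}
and such that $\ell(Z_1)<\infty$ if $\dim M_{d-1}<d-1$.

We may assume $\depth M>0$. If $d\ge4$, passing to $L$ preserves $\e^1$, $\e^2$, and the condition on $M_{d-1}$, while $\tau(L)=\tau(M)-\Lambda_1+\Lambda_2\le\tau(M)$ by Lemma \ref{section}. So let $d=3$, in which case $\tau(M)=h_2(M)$. By Lemma \ref{curve} we may also assume $\ell(\rmH_\m^1(M))<\infty$. Then $M'=\D(M)$ is finitely generated, $\depth M'\ge2$, and $M'_2\cong M_2$. A cyclic filtration of $G=\bigoplus_{n\ge0}Q^nM'/Q^nM$ shows that
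$$\ell(G_{n+1})=\rho B_2(n+1)+\mu(n+1)+\text{constant}\qquad(n\gg0)$$
with $\rho,\mu\ge0$. Since $\ell(M/Q^{n+1}M)=\ell(M'/Q^{n+1}M')+\ell(G_{n+1})-\ell(G_0)$, we obtain
$$\e^1(M)=\e^1(M')-\rho,\qquad\e^2(M)=\e^2(M')+\rho+\mu.$$
Choose $a$ for $M'$ as in Setting \ref{set}, and let $Z=M'/aM'$. Then $Z_1\cong M'_2/aM'_2$, and $Z$ has the required properties.

Put $r=-\e^1(Z)$. Proposition \ref{two} (4) gives $-\e^2(Z)\le\binom r2\le\binom\tau2$, which proves (1). Under the hypothesis of (2) we also have $r-\e^2(Z)\le\tau$, so $\e^1(M)+\e^2(M)\ge-\tau$ by \eqref{Z}. If $r\ge q$, then $-\e^2(Z)\le\tau-q$. If $r<q$, then
$$-\e^2(Z)\le\binom{q-1}{2}=\binom q2+1-q\le\tau-q$$
by the minimality of $q$. This proves (2). Sharpness is shown in Example \ref{exA}; for $\tau=0$ take a regular local ring.
\end{proof}

In all the examples $S=K[[x_1,\dots,x_d]]$, where $K$ is an infinite field, and $Q=\n$ is the maximal ideal. We write $S_j$ for the space of forms of degree $j$, which is zero if $j<0$.

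Let $d\ge2$, and let $Y\ne(0)$ be an $S$-module of finite length with minimal free presentation $F_1\to F_0\to Y\to0$. Define $M(Y)$ by the dual sequence
$$0\to F_0^*\to F_1^*\to M(Y)\to0.$$
The module $M=M(Y)$ has depth at least $d-1$ and is locally free on the punctured spectrum. Also $M_{d-1}\cong\Ext_S^1(M,S)\cong Y$. So $M$ is unmixed and generalized Cohen--Macaulay of dimension $d$. Tensoring the sequence with $S/\n^{n+1}$ gives
\begin{equation}\label{tr}
\ell(M/\n^{n+1}M)=(\rank M)B_d(n)+\ell(\Hom_S(Y,S/\n^{n+1}))\qquad(n\ge0).
\end{equation}

\begin{ex}\label{exA}
Let $d\ge3$ and $\tau\ge1$, and let $q$ be as in Theorem \ref{A}.
\begin{itemize}
\item[(1)] (cf.\ \cite[Example 3.7]{GO}) The module $M=S\oplus S/(x_1^\tau)$ has $\tau(M)=\tau$ and $\e^2(M)=-\binom\tau2$.
\item[(2)] There is an unmixed $S$-module $M$ with $\tau(M)=\tau$, $\e^1(M)=-q$, and $\e^2(M)=q-\tau$.
\end{itemize}
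\end{ex}

\begin{proof}
Assertion (1) is read off from the Hilbert series of a hypersurface. For (2), write $\tau=\binom{q+1}{2}-p$ with $0\le p<q$. Let $S'=K[[x,y]]$ with maximal ideal $\n'$, where $x=x_1$ and $y=x_2$. Put $I=(x,y^p)$ and $Y=I/\n'^q$, so that $\ell(Y)=\tau$. We claim that
$$\ell(\Hom_{S'}(Y,S'/\n'^{\,n+1}))=q(n+1)-\binom q2+p\qquad(n\gg0).$$
For $p=0$ the left side is $\ell(\n'^{\,n+1-q}/\n'^{\,n+1})$, and the claim is clear. Let $p\ge1$, and count homogeneous maps of degree $n-j$.

If $j\ge q$, such a map is zero, since $Y$ vanishes in degree $q$ and multiplication by $x$ on $S'/\n'^{\,n+1}$ is injective in degrees less than $n$. If $j<q$, such a map is the same as a map from $I$, that is, a pair $(f,g)$ in $S'/\n'^{\,n+1}$ of degrees $n-j+1$ and $n-j+p$ with $y^pf=xg$. For $p<j<q$ the pairs are $(xh,y^ph)$, and they form a space of dimension $n+1-j$. For $1\le j\le p$ the relation is automatic. Then $f$ contributes $n+2-j$, while $g$ contributes $n+1$ if $j=p$ and nothing otherwise. For $j\le0$ there are no nonzero pairs. Summation proves the claim.

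By \eqref{tr}, $\e^1(M(Y))=-q$ and $\e^2(M(Y))=q-\tau$. The unmixed module $M=S\otimes_{S'}M(Y)$ has the same coefficients $\e^1$ and $\e^2$. Also $M_j=(0)$ for $j<d-1$, and $M_{d-1}\cong S\otimes_{S'}Y$ is Cohen--Macaulay of multiplicity $\tau$. Hence $\tau(M)=\tau$.
\end{proof}

\section{Relationship between the Hilbert functions and the homological torsions of parameters}

We now prove Theorem \ref{C}, which contains the inequalities of Theorem \ref{B}. The lower bound comes first.

\begin{proof}[Proof of Theorem \ref{C} (1)]
We show by induction on $d\ge2$ that $\delta(M)\ge0$ and
\begin{equation}\label{lower}
\eps_M(n)\ge\sum_{k=0}^{\min\{n,\delta(M)-1\}}B_{d-2}(n-k)\qquad(n\ge0).
\end{equation}
By \eqref{H0} we may assume $\depth M>0$. The case $d=2$ is Proposition \ref{two}. Let $d\ge3$ and use Setting \ref{set}. Then $\delta(M)=\delta(L)+\Lambda_2\ge0$. The exact sequence
$$M/Q^nM\xrightarrow{\ a\ }M/Q^{n+1}M\to\overline M/Q^{n+1}\overline M\to0$$
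gives $\ell(Q^nM/Q^{n+1}M)\le\ell(L/Q^{n+1}L)+\gamma$. Hence, by Lemma \ref{section},
$$\eps_M(n)-\eps_M(n-1)\ge\eps_L(n)+\Lambda_2B_{d-3}(n)\qquad(n\ge0),$$
where $\eps_M(-1)=\Phi_M(-1)=0$. Summing and using the induction hypothesis, we get
$$\eps_M(n)\ge\sum_{k=0}^{\min\{n,\delta(L)-1\}}B_{d-2}(n-k)+\Lambda_2B_{d-2}(n).$$
Since $B_{d-2}(n)\ge B_{d-2}(n-k)$ for $0\le k\le n$, this proves \eqref{lower}.

For $d\ge3$ and $n\gg0$, the right side of \eqref{lower} is
$$\delta(M)B_{d-2}(n)-\binom{\delta(M)}{2}B_{d-3}(n)+\text{terms of lower degree}.$$
Comparison with \eqref{poly} gives $\sigma(M)=\delta_3(M)+\binom{\delta(M)}{2}\ge0$.
\end{proof}

The function $\binom x2$ is nondecreasing on the nonnegative integers. Therefore, if $d\ge4$, the modules $L$ and $N$ of Lemmas \ref{section} and \ref{curve} satisfy
\begin{equation}\label{mono}
\sigma(L)\le\sigma(M),\qquad\sigma(N)\le\sigma(M),\qquad w(L)=w(N)=w(M).
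\end{equation}

We turn to the upper bound. The third coefficient enters through the following lemma.

\begin{lem}\label{three}
If $d=3$ and $\depth M>0$, then $\eta_M(n)\le\delta(M)(n+1)+\sigma(M)$ for all $n\ge-1$.
\end{lem}

\begin{proof}
Put $\delta=\delta(M)$ and $f(n)=\eta_M(n)-\delta(n+1)$. Let $m\ge0$. Since $J_{m+1}\supseteq Q^{m+1}L$, formula \eqref{step} and Proposition \ref{two} (3) give
$$\eta_M(m)-\eta_M(m-1)\ge\eps_L(m)+\Lambda_2\ge\min\{m+1,\delta\}.$$
Thus $f(m-1)\le f(m)+\max\{\delta-m-1,0\}$. As $f(m)=\delta_3(M)$ for $m\gg0$, we conclude that $f(n)\le\delta_3(M)+\binom\delta2$ for $n\ge-1$.
\end{proof}

The main step is the next proposition.

\begin{prop}\label{key}
Let $d\ge3$, $\depth M>0$, and $\ell(\rmH_\m^1(M))<\infty$. Then for all $n\ge-1$
\begin{align}
\eta_M(n)&\le\delta(M)B_{d-2}(n+1)+w(M)B_{d-2}(n),\label{keyw}\\
\eta_M(n)&\le\delta(M)B_{d-2}(n+1)+\sigma(M)B_{d-3}(n+1).\label{keys}
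\end{align}
\end{prop}

\begin{proof}
We have $B_k(-2)=0$ for $k\ge2$, $B_1(-2)=-1$, and $\T^d(M)=0$. So $\Phi_M(-2)=-\T^{d-1}(M)=-\ell(\rmH_\m^1(M))$, and
$$\eta_M(-2)=c_M(-1)-\ell(\rmH_\m^1(M))\le0.$$
Writing $\Delta(m)=\eta_M(m)-\eta_M(m-1)$, we therefore have
\begin{equation}\label{sum}
\eta_M(n)\le\sum_{m=-1}^n\Delta(m).
\end{equation}
We use Setting \ref{set} and argue by induction on $d$. Let $m\ge-1$. Since $J_{m+1}\subseteq\Gamma_{m+1}(L)$ and $\Lambda_i\le\Lambda_2$ for $i\ge2$, formulas \eqref{step} and \eqref{binom} give
\begin{equation}\label{easy}
\Delta(m)\le\eta_L(m)+\Lambda_2B_{d-3}(m+1).
\end{equation}
If $d=3$, the right side is $\delta(L)+\Lambda_2=\delta(M)$ by Proposition \ref{two} (1). Hence $\eta_M(n)\le\delta(M)(n+2)$, which implies both assertions.

Let $d\ge4$. The module $\rmH_\m^1(L)$ need not have finite length. So we apply Lemma \ref{curve} to $L$: let $V$ be its largest submodule of dimension at most one, $N=L/V$, and $v=\e^0(V)$. The induction hypothesis applies to $N$. Let $C$ be the image of $\rmH_\m^1(M)\to\rmH_\m^1(L)$. Then $C\cong\rmH_\m^1(M)/a\rmH_\m^1(M)$, whose length is $\ell(0:_{\rmH_\m^1(M)}a)=\gamma$. Using the exact sequence
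$$0\to\rmH_\m^1(V)\to\rmH_\m^1(L)\to\rmH_\m^1(N)\to0,$$
we put $\kappa=\ell(C\cap\rmH_\m^1(V))$.

\begin{claim}
$[L:J_{m+1}]\ge[N:\Gamma_{m+1}(N)]-\kappa$ and $\Lambda_{d-1}+\kappa\le\Lambda_{d-2}$.
\end{claim}

\noindent\emph{Proof of the Claim.}
Write $J=J_{m+1}$. The map $\psi:\D(L)\to\D(N)$ has kernel $\D(V)$, and $L\cap\D(V)=V$. By \eqref{index},
$$[L:J]=[V:J\cap\D(V)]+[N:\psi(J)].$$
The module $(J\cap\D(V))/(J\cap V)$ embeds in $\D(L)/L=\rmH_\m^1(L)$. Its image lies in $\rmH_\m^1(V)$, and also in $C$, because $J\subseteq\varphi(\D(M))$. Hence the first index is at least $-\kappa$. Since $\psi(J)\subseteq\Gamma_{m+1}(N)$, the first inequality follows.

Let $Y\cong M_2/aM_2$ be the kernel of the map $L_1\to M_1$ in \eqref{dual}. It has finite colength in $L_1$, and $\rmH_\m^0(L_1)=N_1$. Thus
$$h_1(L)=v+\ell(N_1),\qquad\hdeg Y=v+\ell(Y\cap N_1).$$
The difference of these numbers is the length of the image of $N_1\to M_1$. By Matlis duality it equals the length of the image of $\rmH_\m^1(M)\to\rmH_\m^1(N)$, which is $\gamma-\kappa$. Hence $h_1(L)\le h_2(M)+\gamma-\kappa$. By Lemma \ref{section} (1), this is the second inequality. The Claim is proved.

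\medskip
The second inequality, together with $\Lambda_2\ge\dots\ge\Lambda_{d-2}$, gives
$$\kappa+\sum_{i=2}^{d-1}\Lambda_iB_{d-1-i}(m)\le\Lambda_2\sum_{k=0}^{d-3}B_k(m)=\Lambda_2B_{d-3}(m+1).$$
So \eqref{step}, the first inequality, and Lemma \ref{curve} (3) yield
\begin{equation}\label{hard}
\Delta(m)\le\eta_N(m)+v\{B_{d-3}(m+1)-1\}+\Lambda_2B_{d-3}(m+1).
\end{equation}

Suppose $d=4$. Then $\delta(M)=\delta(L)+\Lambda_2=\delta(N)+\Lambda_2$ and $v=w(L)=w(M)$. From \eqref{hard} and the case $d=3$ we get
$$\Delta(m)\le\delta(M)(m+2)+w(M)(m+1).$$
From \eqref{easy} and Lemma \ref{three} for $L$ we get, using \eqref{mono},
$$\Delta(m)\le\delta(M)(m+2)+\sigma(M).$$

Suppose $d\ge5$. Then $\delta(M)=\delta(N)+v+\Lambda_2$. Applying \eqref{mono} to $M$ and to $L$ gives $w(N)=w(M)$ and $\sigma(N)\le\sigma(M)$. By \eqref{hard} and the induction hypothesis,
$$\Delta(m)\le\delta(M)B_{d-3}(m+1)+\min\{w(M)B_{d-3}(m),\ \sigma(M)B_{d-4}(m+1)\}.$$
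This inequality therefore holds for all $d\ge4$. Substituting it in \eqref{sum} and using \eqref{binom}, we obtain \eqref{keyw} and \eqref{keys}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} (2), (3)]
To prove (2) we may assume $\depth M>0$, by \eqref{H0}. Apply Lemma \ref{curve} to $M$. As $N$ is a quotient of $M$, we have
$$\eps_M(n)\le\eps_N(n)+v\{B_{d-2}(n+1)-1\}.$$
Here $\eps_N(n)\le\eta_N(n)$, and Proposition \ref{key} applies to $N$. If $d\ge4$, the assertion follows from $\delta(M)=\delta(N)+v$ and \eqref{mono}. If $d=3$, then $\delta(N)=\delta(M)$, $w(N)=0$, and $v=w(M)$. This gives the bound involving $w(M)$, and Lemma \ref{three} gives the bound involving $\sigma(M)$.

Suppose that the three conditions in (3) hold, or that the first and third hold and $w(M)=0$. Then (1) and (2) give $\eps_M(n)=0$ for all $n\ge0$, and \eqref{genus} is the case $n=0$. The converse is known: by \cite[Theorem 1.3]{GO1}, equality \eqref{genus} implies, for any $M$, that $(-1)^i\e^i(M)=\T^i(M)$ for $2\le i\le d$ and $QM\cap\rmH_\m^0(M)=(0)$.
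\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The hypothesis means that $\rmH_\m^0(M)=(0)$ and $w(M)=0$, so the inequalities follow from Theorem \ref{C} (1) and (2). For $\delta=0$ both bounds are attained by $S$. For $\delta\ge1$ see Examples \ref{exup} and \ref{exlow}.
\end{proof}

We also obtain bounds for the third Hilbert coefficient.

\begin{cor}\label{e3}
Let $d\ge3$ and $\delta=\T^2(M)-\e^2(M)$. Then
$$\e^3(M)\ge-\T^3(M)-\binom\delta2.$$
If $M$ has no associated prime of dimension $d-2$, then also
$$\e^3(M)\le-\T^3(M)+\delta.$$
Both bounds are attained by unmixed modules for all $d$ and $\delta$.
\end{cor}

\begin{proof}
The first inequality says that $\sigma(M)\ge0$. If $w(M)=0$, Theorem \ref{C} (2) gives $\eps_M(n)\le\delta\sum_{k=0}^{d-2}B_k(n)$ for $n\gg0$. Comparison with \eqref{poly} gives $\delta_3(M)\le\delta$. The modules attaining the two bounds of Theorem \ref{B} give equality in these comparisons.
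\end{proof}

It remains to construct those modules.

\begin{ex}\label{exup}
Let $d\ge3$. Let $C$ be the Matlis dual of $S/\n^2$, and take an exact sequence $0\to M\to F\to C\to0$ with $F$ finitely generated and free. For $r\ge1$ the module $M^{\oplus r}$ is unmixed and generalized Cohen--Macaulay, with
$$\delta(M^{\oplus r})=r,\qquad\eps_{M^{\oplus r}}(n)=r\binom{n+d-1}{d-2}\quad(n\ge0).$$
\end{ex}

\begin{proof}
We have $\rmH_\n^1(M)\cong C$ and $\rmH_\n^j(M)=(0)$ for $j\ne1,d$. The invariants in question are additive on generalized Cohen--Macaulay modules, so we may take $r=1$. Then $\T^i(M)=d+1$ for $1\le i\le d-1$.

The module $\n^{n+1}F/\n^{n+1}M\cong\n^{n+1}\otimes_SC$ has Matlis dual $\Hom_S(\n^{n+1},S/\n^2)$. Every $f$ in this dual takes values in $\n/\n^2$, because $x_jf(x_iu)=x_if(x_ju)$ for $i\ne j$ and every monomial $u$ of degree $n$. So the dual has length $d\cdot\dim_KS_{n+1}=dB_{d-1}(n+1)$. Hence
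\begin{align*}
\ell(M/\n^{n+1}M)&=(\rank F)B_d(n)+dB_{d-1}(n+1)-(d+1)\\
&=(\rank F)B_d(n)+d\sum_{k=1}^{d-1}B_k(n)-1.
\end{align*}
It follows that $\eps_M(n)=\sum_{k=0}^{d-2}B_k(n)=B_{d-2}(n+1)$ and $\delta(M)=1$.
\end{proof}

\begin{ex}\label{exlow}
Let $d\ge3$, $r\ge1$, and $I=(x_1,x_2)^{r-1}$. Put $Y=I/\n^2I$, and let $M=M(Y)$ be as in Section 3. Then
$$\delta(M)=r,\qquad\eps_M(n)=\sum_{k=0}^{\min\{n,r-1\}}\binom{n-k+d-2}{d-2}\quad(n\ge0).$$
\end{ex}

\begin{proof}
The ideal $I$ has generators $u_i=x_1^{r-i}x_2^{i-1}$ for $1\le i\le r$, and its relations are generated by $x_2u_i=x_1u_{i+1}$. A homomorphism $Y\to S/\n^{n+1}$ sends $u_i$ to $f_i+g_i$ with $f_i\in S_{n-1}$ and $g_i\in S_n$, subject only to $x_2f_i=x_1f_{i+1}$. Thus the $g_i$ are arbitrary, and $f_i=hu_i$ for a unique $h\in S_{n-r}$. By \eqref{tr},
$$\ell(M/\n^{n+1}M)=(\rank M)B_d(n)+r\dim_KS_n+\dim_KS_{n-r}.$$
So $\e^1(M)=-(r+1)$. Since $\depth M\ge d-1$, we have $\T^i(M)=0$ for $i\ge2$. Therefore $\eps_M(n)=\dim_KS_n-\dim_KS_{n-r}$. This is the number of monomials of degree $n$ not divisible by $x_1^r$, which is the stated sum. Its leading term shows that $\delta(M)=r$.
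\end{proof}

The idealization $S\ltimes M$, with the parameter ideal generated by $\n$, has the same $\delta$, $\eps$, $\tau$, and $\e^2$ as $M$. So Theorems \ref{A} and \ref{B} are sharp for local rings as well.

These examples also show that the results of \cite{GO} have no literal analogue for $\e^3$. In Example \ref{exlow} we have $-\e^3(M)=\binom r2>\T^3(M)=0$ for $r\ge2$. The direct sum of Example \ref{exup} with $r=1$ and Example \ref{exlow} with $r=2$ is unmixed and satisfies $-\e^3=\T^3$, but not \eqref{genus}.

Our last example shows that the hypothesis of Theorem \ref{B} cannot be weakened to exclude only one of the two dimensions.

\begin{ex}[{cf.\ \cite[Example 4.7]{GO}}]\label{mixed}
Let $d\ge3$ and $r\ge2$. The module $M=S\oplus S/(x_1,x_2^r)$ has positive depth, $\e^1(M)=0$, $\e^2(M)=\T^2(M)=w(M)=r$, and $\T^i(M)=0$ for $i\ge3$. Hence $\delta(M)=0$, while $\eps_M(0)=r-1$. The module $M=S\oplus S/\n^2$ has $\delta(M)=w(M)=0$, while $\eps_M(0)=d$ by \eqref{H0}.
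\end{ex}

\end{document}
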